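\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand\tr{\operatorname{tr}}
\newcommand\diag{\operatorname{diag}}
\newcommand\eps{\epsilon}
\newcommand\sx{\mathsf x}
\newcommand\sz{\mathsf z}

\begin{document}
\title{Approximate isometric embeddings of quantum states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study maps from the states of an $n$-level quantum system to the
states of an arbitrary system which preserve the trace-norm distance
up to an error $\eps$. They are not assumed to be surjective, affine or
continuous. For $n\geq 3$ every such map is within
$C\sqrt\eps\,\log n$ of a mixture of unitary and antiunitary embeddings
with orthogonal ranges, where $C$ is an absolute constant. The exponent
of $\eps$ is optimal, a logarithmic dependence on $n$ is unavoidable,
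and for $n=2$ the statement fails even when $\eps=0$.
\end{abstract}
\maketitle

\section{Introduction and Statements of the Results}

The states of a quantum system are described by the positive operators
of trace one on a complex Hilbert space. The trace-norm distance of two
states expresses how well a measurement can tell them apart. Moln\'ar
and Timmermann \cite[Theorem 4]{MT} proved that every bijection of the
state space which preserves this distance is implemented by a unitary or
antiunitary operator. An encoding of one system into a larger one is not
bijective, however, and it may preserve distances only approximately. We
show that both surjectivity and exactness can be given up.

Let us recall the closest earlier results. Moln\'ar and Nagy \cite{MN}
removed the surjectivity assumption for maps of a finite dimensional
state space into itself. Mori \cite{Mor} extended the surjective theorem
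to von Neumann algebras. Busch \cite{Bus} described the nonsurjective
isometries which are assumed to be linear; see \cite{TV} for their use
as encodings. Approximate isometries of a state space into itself were
recently studied by Looi \cite{Loo}. He showed by compactness that in
each fixed finite dimension they approach the unitary and antiunitary
conjugations as the error tends to zero, and he proved that no modulus
of stability works in all dimensions. Our estimate is explicit, is
logarithmic in the dimension of the source, and does not depend on the
target.

We now fix the notation. For a complex Hilbert space $H$, let $S(H)$ be
the set of states on $H$. The trace-norm and the Hilbert--Schmidt norm
are denoted by $\|.\|_1$ and $\|.\|_2$. Let $K$ be another Hilbert space
and $\eps\geq0$. A map $\phi:S(H)\to S(K)$ is an
\emph{$\eps$-isometry} if
\[
\bigl|\,\|\phi(\rho)-\phi(\sigma)\|_1-\|\rho-\sigma\|_1\bigr|\leq\eps
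\qquad(\rho,\sigma\in S(H)).
\]
We call $T:S(H)\to S(K)$ \emph{standard} if
\begin{equation}\label{E:std}
T(\rho)=\sum_k w_kU_k\rho U_k^*\qquad(\rho\in S(H)),
\end{equation}
where the $w_k$ are positive numbers with sum 1 and the $U_k:H\to K$ are
linear or conjugate-linear isometries with mutually orthogonal ranges.
Standard maps are isometries. If $K=H$ is finite dimensional, they are
just the unitary and antiunitary conjugations. Our main result is the
following.

\begin{theorem}\label{T:main}
There is an absolute constant $C$ with the following property. Let
$3\leq n=\dim H<\infty$, $\dim K\geq n$ and $\eps\geq0$. For every
$\eps$-isometry $\phi:S(H)\to S(K)$ there is a standard map
$T:S(H)\to S(K)$ such that
\[
\|\phi(\rho)-T(\rho)\|_1\leq C\sqrt\eps\,\log n\qquad(\rho\in S(H)).
\]
\end{theorem}

In particular, linearity is automatic in the theorem of Busch.

\begin{theorem}\label{T:exact}
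Let $H,K$ be Hilbert spaces with $\dim H\geq3$. Every isometry
$\phi:S(H)\to S(K)$ is affine. If $H$ is separable, then $\phi$ is
standard.
\end{theorem}

The remaining two results concern the sharpness of Theorem~\ref{T:main}.

\begin{theorem}\label{T:low}
There is an absolute constant $c>0$ such that for all $n\geq3$ and
$\eps>0$ some $\eps$-isometry $S(\mathbb C^n)\to S(\mathbb C^{2n})$ has
uniform distance at least $c\min\{1,\sqrt\eps+\eps\log n\}$ from every
affine map between these sets.
\end{theorem}

\begin{theorem}\label{T:qubit}
There is a non-affine isometry $S(\mathbb C^2)\to S(K)$ if and only if
$\dim K\geq4$.
\end{theorem}

Thus the range $n\geq3$ is optimal, and for each such $n$ the modulus of
stability has the exact order $\sqrt\eps$. When $n$ varies too, the
condition $\eps\log^2n\to0$ is sufficient for stability and
$\eps\log n\to0$ is necessary. We do not close the gap between these two
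conditions, and we do not classify the non-affine isometries in
Theorem~\ref{T:qubit}.

\section{Proofs}

The plan is as follows. On mixtures of orthogonal states, $\phi$ splits
into contributions of the individual states. The main point,
Lemma~\ref{L:key}, is that each contribution is almost proportional to
its weight as long as that weight is at most $1/2$. From this we obtain
an almost additive map between Hilbert spaces, and then a standard map.
Larger weights are treated at the end.

Until the end of the proof of Theorem~\ref{T:main} we keep its
assumptions and suppose that $\eps>0$. Put
\[
\delta=\sqrt\eps,\qquad\eta=\delta\log n.
\]
Since $S(K)$ has diameter 2, we may suppose that $\eta$ is below any
prescribed absolute constant. We may also suppose that $\phi$ is
continuous and $n\leq\dim K<\infty$. Indeed, cover $S(H)$ by finitely
many open $\eps$-balls, approximate the images of their centers within
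$\eps$ by finite rank states, and combine these by a partition of unity.
This gives a $7\eps$-isometry within $3\eps$ of $\phi$.

All implicit constants are absolute. In an equation between operators,
$O(.)$ refers to the trace-norm. A \emph{symmetry} is a self-adjoint
unitary. For self-adjoint $X$, we write $X_\pm$ for its positive and
negative parts, and the \emph{sign} of $X$ is the symmetry which is $-1$
exactly on the range of $X_-$. We write $xy^*$ for rank-one operators,
and $P_x=xx^*$ for unit vectors $x$. If $X=\phi(\rho)-\phi(\sigma)$ and
$E$ is a projection, then
\begin{equation}\label{E:half}
\tr EX\leq\tr X_+=\tfrac12\|\rho-\sigma\|_1+O(\eps).
\end{equation}

To get the right power of $\eps$, we measure errors in the Bures metric
\cite{Uhl},
\[
d_b(A,B)=\min\{\|X-Y\|_2:\ XX^*=A,\ YY^*=B\}\qquad(A,B\geq0),
\]
where the common domain of $X,Y$ is arbitrary. We use the well-known
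inequalities
\begin{gather}
d_b(A,B)^2\leq\|A-B\|_1\leq(\sqrt{\tr A}+\sqrt{\tr B})\,d_b(A,B),
\notag\\
d_b\Bigl(\sum A_i,\sum B_i\Bigr)^2\leq\sum d_b(A_i,B_i)^2,
\label{E:sub}\\
\|A^{1/2}-B^{1/2}\|_2\leq\sqrt2\,d_b(A,B).\label{E:AY}
\end{gather}
The last one follows from \cite{AY}.

Call a self-adjoint $A$ \emph{nearly positive} if $\tr A_-=O(\eps)$ and
$\tr A_+=O(1)$. For such operators we use the following notation.
\begin{itemize}
\item $A\approx B$ means that $d_b(A_+,B_+)=O(\delta)$.
\item $A\prec B$ means that $CB-A$ is nearly positive for an absolute
constant $C>0$.
\item A projection $E$ \emph{carries} $A$ if $\tr(I-E)A=O(\eps)$.
\item $\|D\|_A=\|DA_+^{1/2}\|_2$. For self-adjoint $X,Y$ we write
$X\equiv Y\pmod A$ if $|\tr D(X-Y)|=O(\delta\|D\|_A+\eps)$ for all
self-adjoint contractions $D$.
\end{itemize}
These relations are used only in chains of bounded length. They obey
four rules.

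(R1) The relation $A\approx B$ holds if $A-B=O(\eps)$, and it implies
$A-B=O(\delta)$. Both $\approx$ and $\prec$ are preserved by sums and by
the maps $A\mapsto RAR^*$ with $\|R\|=O(1)$. This is immediate from the
facts above.

(R2) If $E$ carries $A$, then $A\approx EAE$. If $X$ is self-adjoint,
$X=O(1)$ and $\tr EX\geq\tr X_+-O(\eps)$, then $EXE\approx X_+$. For the
first claim compare $A_+^{1/2}$ with $EA_+^{1/2}$. For the second note
that $E$ carries $X_+$ and $I-E$ carries $X_-$.

(R3) If $A\approx B$, then $A\prec B$. If $A\prec G$, then
$\|D\|_A=O(\|D\|_G+\delta)$ for $\|D\|=O(1)$. If $A\approx B$ and
$A\prec G$, then $A\equiv B\pmod G$. To see this, write $B_+=XX^*$ and
$A_+=(X+Z)(X+Z)^*\leq2XX^*+2ZZ^*$ with $\|Z\|_2=O(\delta)$, and expand
$\tr D(A_+-B_+)$.

(R4) If $A\equiv B\pmod{A+B}$, then $A\approx B$. Here we may take
$A,B\geq0$. By a theorem of Fuchs and Caves \cite{FC}, in a suitable
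orthonormal basis the diagonal entries $p_i,q_i$ of $A,B$ satisfy
$d_b(A,B)^2=\sum(\sqrt{p_i}-\sqrt{q_i})^2$. For
$D=\diag((p_i-q_i)/(p_i+q_i))$, with $0/0=0$, we get
\[
d_b(A,B)^2\leq\|D\|_{A+B}^2=\tr D(A-B)=O(\delta\|D\|_{A+B}+\eps),
\]
and the claim follows.

Our first lemma passes from pairwise to joint discrimination of states.
It is not new. The proof combines an estimate of Nussbaum and Szko{\l}a
\cite{NS}, the ordering used by Li \cite{Li}, and the union bound of Gao
\cite{Gao}. To our knowledge this combination is due to Cheng and Liu
\cite{CL}.

\begin{lemma}\label{L:disc}
Let $\rho_1,\dots,\rho_m\in S(H)$ be mutually orthogonal,
$2\leq m\leq5$. There are projections $E_1,\dots,E_m$ with sum $I$ such
that $E_i$ carries $\phi(\rho_i)$.
\end{lemma}

\begin{proof}
If $A,B\geq0$ have orthonormal eigenbases $(a_k),(b_l)$ with eigenvalues
$\alpha_k,\beta_l$, then for every projection $E$ we have
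\begin{align*}
\tr(I-E)A+\tr EB
&=\sum_{k,l}\bigl(\alpha_k|\langle(I-E)a_k,b_l\rangle|^2
+\beta_l|\langle Ea_k,b_l\rangle|^2\bigr)\\
&\geq\tfrac12\sum_{k,l}\min(\alpha_k,\beta_l)|\langle a_k,b_l\rangle|^2.
\end{align*}
For two different $\phi(\rho_i)$ the left side can be made at most
$\eps/2$. List the eigenbases of all the $\phi(\rho_i)$ in one sequence
$v_1,v_2,\dots$ with nonincreasing eigenvalues $\lambda_l$, and put
$s_l=\sum_{k<l}|\langle v_k,v_l\rangle|^2$. Then
$\sum\lambda_ls_l=O(\eps)$.

Let $P_l=P_{v_l}$ and $R_l=(I-P_{l-1})\cdots(I-P_1)$. We have
\[
I-R_l=\sum_{k<l}P_kR_k,\qquad I-R_l^*R_l=\sum_{k<l}R_k^*P_kR_k.
\]
Put $a=1-\operatorname{Re}\langle R_lv_l,v_l\rangle$. The
Cauchy--Schwarz inequality gives
$a^2\leq s_l(1-\|R_lv_l\|^2)\leq2as_l$. Hence
$1-\|P_lR_lv_l\|^2\leq2a\leq4s_l$.

Let $M_i$ be the sum of the operators $R_l^*P_lR_l$ over the indices
belonging to $\phi(\rho_i)$, and increase $M_1$ so that $\sum M_i=I$.
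Then $\tr(I-M_i)\phi(\rho_i)=O(\eps)$. Let $E_i$ be the spectral
projection of $M=\sum jM_j$ for $(i-\frac12,i+\frac12]$. We have
\[
I-E_i\leq4(M-iI)^2\leq4\sum_j(j-i)^2M_j\leq64(I-M_i),
\]
which proves the lemma.
\end{proof}

For orthogonal states $\rho,\sigma$ and $0\leq a\leq b\leq1$ put
\[
\mu^\sigma_\rho(a,b)=
\bigl(\phi(b\rho+(1-b)\sigma)-\phi(a\rho+(1-a)\sigma)\bigr)_+.
\]
Its trace is $b-a+O(\eps)$. If $\rho$ is singular, that is, not
invertible, let $\mu_\rho=\mu_\rho^\sigma$ with $\sigma$ the normalized
projection onto $\ker\rho$.

\begin{lemma}\label{L:comm}
Let $\rho_i,E_i$ be as in Lemma~\ref{L:disc}, and write
$\phi(t)=\phi(\sum t_i\rho_i)$ for probability vectors $t$. Then $E_i$
carries every $\mu_{\rho_i}(a,b)$, and
\begin{gather}
\mu_{\rho_i}(a,c)\approx\mu_{\rho_i}(a,b)+\mu_{\rho_i}(b,c)
\qquad(a\leq b\leq c),\label{E:add}\\
(\phi(t')-\phi(t))_+\approx\sum_{i:\,t_i<t_i'}\mu_{\rho_i}(t_i,t_i'),
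\label{E:incr}\\
\phi(t)=\sum_i\mu_{\rho_i}(0,t_i)+O(\delta).\label{E:sum}
\end{gather}
\end{lemma}

\begin{proof}
Applying \eqref{E:half} to $\phi(\rho_i)-\phi(t)$ gives
$\tr E_i\phi(t)\geq t_i-O(\eps)$. These traces add up to 1, so
$\tr E_i\phi(t)=t_i+O(\eps)$. For $X=\phi(t')-\phi(t)$ we also have
\[
\sum_i\|E_iXE_i\|_1\leq\|X\|_1\leq\sum_i|t_i'-t_i|+\eps.
\]
Hence $\|E_iXE_i\|_1=|t_i'-t_i|+O(\eps)$. In particular, there are
functions $g_i$ with $E_i\phi(t)E_i=g_i(t_i)+O(\eps)$. By (R2),
\begin{equation}\label{E:g}
\mu^\sigma_{\rho_i}(a,b)\approx g_i(b)-g_i(a)
\end{equation}
for every $\sigma$ in the convex hull of the $\rho_j$, $j\neq i$, and
$E_i$ carries these operators.

It follows that $\mu_\rho^\sigma\approx\mu_\rho$ for any orthogonal
$\rho,\sigma$. Indeed, let $x$ be a unit eigenvector of $\sigma$ in its
range. Each of $\sigma$ and the normalized projection onto $\ker\rho$ is
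either $P_x$ or a mixture of $P_x$ and a state orthogonal to $P_x$ and
$\rho$. So \eqref{E:g} compares both with $\mu_\rho^{P_x}$. This proves
the first assertion and \eqref{E:add}.

Let $E$ be the sum of the $E_i$ with $t_i<t_i'$. Pass from $t$ to $t'$
by raising these coordinates one at a time at the expense of the
remaining ones, and let $X=\sum X_i$ be the corresponding decomposition.
By (R2), we have $X_+\approx EXE$ and
$EX_iE\approx(X_i)_+\approx E_iX_iE_i$. Together with \eqref{E:g} this
gives \eqref{E:incr}. To obtain \eqref{E:sum}, apply \eqref{E:incr} to
both parts of $\phi(t)-\phi(\rho_1)$, and use \eqref{E:add} and
$\phi(\rho_1)\approx\mu_{\rho_1}(0,1)$.
\end{proof}

For singular $\rho$ define
\[
\Phi(\rho)=2\mu_\rho(0,\tfrac12).
\]
Call a state \emph{thin} if its rank is less than $n/2$. As $n\geq3$,
pure states are thin, and every state is a mixture of at most four
mutually orthogonal thin states.

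With a thin state $\rho$ of rank $k$ we associate the following data.
Put
\[
P=\diag(1,0),\quad Q=\diag(0,1),\quad\sz=P-Q,\quad
\sx=\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\]
Identify a proper subspace of $H$ with $\mathbb C^2\otimes\mathbb C^k$
so that $\rho=P\otimes\rho_0$, and pick a pure state $\tau$ orthogonal
to this subspace. For a positive $2\times2$ matrix $Y$ with $\tr Y\leq1$
set
\[
\hat Y=Y\otimes\rho_0+(1-\tr Y)\tau,\qquad f(Y)=\phi(\hat Y).
\]
Then $\|\hat Y-\hat Y'\|_1=\|Y-Y'\|_1+|\tr(Y-Y')|$. For a rank-one
projection $R$ on $\mathbb C^2$ we abbreviate $\mu_{\hat R}$ to $\mu_R$.

The idea of the next proof is that $f$ has almost equal increments along
two opposite sides of a square. The absolute values of these increments
are then almost equal too, and they involve $\mu_\rho$ on two adjacent
intervals.

\begin{lemma}\label{L:key}
If $\rho$ is thin and $0\leq t\leq\frac12$, then
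$\mu_\rho(0,t)\approx t\Phi(\rho)$.
\end{lemma}

\begin{proof}
Let $F$ be the range projection of $(f(I/2)-f(0))_+$ and put
$\psi(Y)=Ff(Y)F$. Let $0\leq Y\leq Y'\leq I/2$. We apply \eqref{E:half}
to the three steps of this chain, whose lengths add up to the distance
of its ends. By (R2) we get
\begin{equation}\label{E:psi}
\begin{gathered}
\psi(Y')-\psi(Y)\approx(f(Y')-f(Y))_+,\\
\tr(\psi(Y')-\psi(Y))=\tr(Y'-Y)+O(\eps).
\end{gathered}
\end{equation}
In particular, such increments of $\psi$ are nearly positive.

Fix $t$ and $s>0$ with $0\leq t-2s$ and $t+2s\leq\frac12$. Put
$r=\sqrt2\,s$, $Y_1=tI+s\sz$, $Y_2=tI-s\sz$, and for $j=1,2$ set
\begin{gather*}
X_j=f(Y_j+s\sx)-f(Y_j-s\sx),\qquad h_j=\psi(Y_j+sI)-\psi(Y_j-sI),\\
A_j=\tfrac12(h_j+FX_jF),\qquad B_j=\tfrac12(h_j-FX_jF),\\
G=\psi((t+r)I)-\psi((t-r)I).
\end{gather*}
We have $\|X_j\|_1=4s+O(\eps)$. Since
$Y_j-sI\leq Y_j\pm s\sx\leq Y_j+sI$, each of $A_j,B_j$ is the mean of
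two increments as in \eqref{E:psi}. So they are nearly positive, with
trace $2s+O(\eps)$. By \eqref{E:incr} and \eqref{E:psi},
\begin{equation}\label{E:h}
\begin{aligned}
h_1&\approx\mu_P(t,t+2s)+\mu_Q(t-2s,t),\\
h_2&\approx\mu_P(t-2s,t)+\mu_Q(t,t+2s),
\end{aligned}
\end{equation}
and for every rank-one projection $R$,
\begin{equation}\label{E:G}
G\approx\mu_R(t-r,t+r)+\mu_{I-R}(t-r,t+r).
\end{equation}
As $r<2s$, these relations and \eqref{E:add} yield
\begin{equation}\label{E:dom}
G\prec h_1+h_2=A_1+B_1+A_2+B_2.
\end{equation}

Each of the four points $Y_j\pm s\sx$ has the form $Z_R=tI+r(2R-I)$ with
a rank-one projection $R$, and the opposite vertex of the square is
$Z_{I-R}$. We have $\psi(Z_R)-\psi((t-r)I)\approx\mu_R(t-r,t+r)$.
Grouping opposite vertices and using \eqref{E:G}, we obtain
\begin{equation}\label{E:par}
F(X_1-X_2)F=G'-G'',\qquad\text{where }G'\approx G\approx G''.
\end{equation}
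Moreover, by \eqref{E:incr} and \eqref{E:psi},
\begin{align*}
(f(Z_R)-f(tI))_+&\approx\mu_R(t,t+r)\approx\psi(tI+rR)-\psi(tI),\\
(f(Z_R)-f(tI))_-&\approx\mu_{I-R}(t-r,t)
\approx\psi(tI)-\psi(tI-r(I-R)).
\end{align*}
The right sides are $\prec G$ and act on the range of $F$. So by (R3)
there are self-adjoint $W_j$ with
\begin{equation}\label{E:W}
X_j\equiv W_j\pmod G,\qquad W_j=FW_jF.
\end{equation}

Let $S_j$ be the sign of $X_j$. We claim that the nonnegative number
\[
\gamma=\sum_{j,l=1}^2\bigl(\tr(I-S_j)(A_l)_++\tr(I+S_j)(B_l)_+\bigr)
\]
is $O(\eps)$. Put $D_0=S_1-S_2$ and $D_j=S_j-FS_jF$ for $j=1,2$. Since
$\tr S_jFX_jF=\|X_j\|_1-\tr D_jX_j$ and $\tr D_jW_j=0$, we compute
\begin{align*}
\gamma&=16s-\sum_{j,l}\tr S_jFX_lF+O(\eps)\\
&=2\tr D_1(X_1-W_1)+2\tr D_2(X_2-W_2)+\tr D_0(G'-G'')+O(\eps).
\end{align*}
By \eqref{E:par} and \eqref{E:W} it follows that
$\gamma=O(\delta\sum_{i=0}^2\|D_i\|_G+\eps)$. On the other hand,
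$\|I-S_j\|_{A_l}^2$ and $\|I+S_j\|_{B_l}^2$ are at most $2\gamma$. Also,
$D_jF=(I-F)(S_j\pm I)F$ for $j=1,2$, and $A_l,B_l$ act on the range of
$F$. Hence all $\|D_i\|_{A_l}$ and $\|D_i\|_{B_l}$ are $O(\sqrt\gamma)$.
By \eqref{E:dom} we get $\|D_i\|_G=O(\sqrt\gamma+\delta)$. Thus
$\gamma=O(\delta\sqrt\gamma+\eps)$, which proves the claim.

Consequently, $E=(I+S_1)/2$ carries $A_1$ and $A_2$, while $I-E$ carries
$B_1$ and $B_2$. Compressing \eqref{E:par} and \eqref{E:dom} by $E$
gives
\[
EA_1E-EA_2E=EG'E-EG''E+O(\eps),\qquad EG'E\prec EA_1E+EA_2E.
\]
By (R3) and (R4) we obtain $A_1\approx EA_1E\approx EA_2E\approx A_2$.
In the same way $B_1\approx B_2$, so $h_1\approx h_2$. Now compress
\eqref{E:h} by the first projection which Lemma~\ref{L:disc} provides
for $\hat P,\hat Q,\tau$. The result is
\[
\mu_\rho(t,t+2s)\approx\mu_\rho(t-2s,t).
\]

By \eqref{E:add}, the function $g(t)=\mu_\rho(0,t)$ therefore satisfies
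$g(\frac{a+b}2)\approx\frac12(g(a)+g(b))$ on $[0,\frac12]$. Let $M$ be
the supremum of $d_b(g(t),t\Phi(\rho))$ on this interval. The distance
vanishes at both endpoints, and every $t$ is the midpoint of an endpoint
and another point of the interval. So \eqref{E:sub} gives
$M\leq M/\sqrt2+O(\delta)$, and the proof is complete.
\end{proof}

Suppose that a singular state $\rho$ is a mixture $\sum\lambda_i\rho_i$
of at most four orthogonal thin states. By \eqref{E:incr} and
Lemma~\ref{L:key},
\begin{equation}\label{E:mix}
\Phi(\rho)\approx\sum\lambda_i\Phi(\rho_i).
\end{equation}
Splitting the spectral decomposition $\rho=\sum\lambda_iP_{x_i}$
repeatedly, we reach the pure states in $O(\log n)$ rounds. By
\eqref{E:sub} each round costs $O(\delta)$. Hence
\begin{equation}\label{E:tree}
d_b\Bigl(\Phi(\rho),\sum\lambda_i\Phi(P_{x_i})\Bigr)=O(\eta).
\end{equation}

We turn to the pure states. We need a stable form of Gleason's theorem
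for continuous frame functions. As in \cite{Gle}, it comes from
spherical harmonics.

\begin{lemma}\label{L:gle}
Let $\xi$ be a continuous map from the rank-one projections on
$\mathbb C^3$ to a Euclidean space. Suppose that
$\xi(P_1)+\xi(P_2)+\xi(P_3)$ is within $O(\delta)$ of a fixed vector
whenever $P_1+P_2+P_3=I$. Then $\xi$ is uniformly within $O(\delta)$ of
a real-linear map defined on the self-adjoint matrices.
\end{lemma}

\begin{proof}
For a continuous scalar function $u$, let $\mathcal Ru(P)$ be its mean
over the rank-one projections orthogonal to $P$. The spherical harmonics
of bidegree $(k,k)$ on $\mathbb C^3$ form a space of dimension
$(k+1)^3$, whose zonal function is given by the Jacobi polynomial
$P_k^{(1,0)}$ (see \cite{Fol}). On this space $\mathcal R$ acts as the
scalar $P_k^{(1,0)}(-1)/P_k^{(1,0)}(1)=(-1)^k/(k+1)$. So $\mathcal R^5$
has a continuous kernel and is compact for the supremum norm.

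Let $\Pi$ be the orthogonal projection onto the harmonics with $k\leq1$,
which are the linear functions of $P$. On the continuous functions in
$\ker\Pi$ the operator $1+2\mathcal R$ is injective. By the Fredholm
alternative for operators with a compact power, it has a bounded inverse
there. Thus $\|u-\Pi u\|_\infty=O(\|u+2\mathcal Ru-c\|_\infty)$ for
every constant $c$. Apply this to $u=\langle\xi,v\rangle$ for all unit
vectors $v$.
\end{proof}

\begin{lemma}\label{L:V}
There is a real-homogeneous map $V$ from $H$ to the operators on $K$
such that $V(x)V(x)^*\approx\Phi(P_x)$ for unit vectors $x$, and
\[
\|V(x+y)-V(x)-V(y)\|_2=O(\delta)(\|x\|+\|y\|)\qquad(x,y\in H).
\]
\end{lemma}

\begin{proof}
Write $X\simeq Y$ for $\|X-Y\|_2=O(\delta)$. We shall use a replacement
principle. If $R_i,R_i'$ have operator norm $O(1)$ and
$R_i\zeta\simeq\zeta R_i\simeq R_i'\zeta\simeq\zeta R_i'$, then
$R_1\cdots R_l\zeta\simeq R_1'\cdots R_l'\zeta$ for bounded $l$. Indeed,
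to replace one factor we first move the later ones past $\zeta$.

For a pure state $P$ put $\xi(P)=\Phi(P)^{1/2}$. This depends
continuously on $P$. For three orthogonal pure states $P_i$, the
projections of Lemma~\ref{L:disc} satisfy
$E_i\xi(P_i)\simeq\xi(P_i)\simeq\xi(P_i)E_i$. Therefore
$(\xi(P_1)+\xi(P_2))^2\approx\Phi(P_1)+\Phi(P_2)$. By \eqref{E:mix} and
\eqref{E:AY},
\begin{equation}\label{E:plane}
\xi(P_1)+\xi(P_2)\simeq\bigl(2\Phi(\tfrac12(P_1+P_2))\bigr)^{1/2}.
\end{equation}
The right side depends only on the range of $P_1+P_2$.

Let $H_0\subset H$ be a three dimensional subspace, identified with
$\mathbb C^3$. Up to phases, any two of its orthonormal bases are
connected by three steps, each changing two vectors within their span.
So \eqref{E:plane} and Lemma~\ref{L:gle} give a real-linear map
$\Lambda$, with self-adjoint values, such that $\xi(P)\simeq\Lambda(P)$
for all pure states $P$ on $H_0$. Put $\zeta=\Lambda(I)$. Denote by
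$E_P$ any projection attached to $P$ by Lemma~\ref{L:disc} for an
orthogonal triple on $H_0$. Then
$E_P\zeta\simeq\zeta E_P\simeq\Lambda(P)$.

Fix once and for all a basis of the self-adjoint $3\times3$ matrices
consisting of rank-one projections. Define a real-linear map $j$ by
$j(P)=E_P$ on this basis. Then
$j(A)\zeta\simeq\zeta j(A)\simeq\Lambda(A)$ for $\|A\|\leq1$. If
$A=\sum\lambda_iP_i$ is the spectral decomposition, we may replace
$j(A)$ by $\sum\lambda_iE_i$. This gives
$j(A)^2\zeta\simeq j(A^2)\zeta$.

By a theorem of Jacobson and Rickart \cite{JR}, every Jordan
homomorphism from the self-adjoint $3\times3$ complex matrices to a real
associative algebra extends to a real algebra homomorphism of
$M_3(\mathbb C)$. In other words, $M_3(\mathbb C)$ is the quotient of
the non-unital real tensor algebra over the self-adjoint matrices by the
ideal $\mathcal I$ generated by the elements $A\otimes A-A^2$. Extend
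$j$ multiplicatively to the tensor algebra. For each fixed
$u\in\mathcal I$ we have $j(u)\zeta\simeq0$, with a constant depending
only on $u$: in every summand of $u$, move the factors to the right of
the generator past $\zeta$.

Fix a linear section $q$ of the quotient map, and put
$\tilde\Lambda(A)=j(q(A))\zeta$ for $A\in M_3(\mathbb C)$. For $l\leq5$
and rank-one projections $P_i$, the elements
$P_1\otimes\dots\otimes P_l-q(P_1\cdots P_l)$ lie in a bounded part of
one finite dimensional subspace of $\mathcal I$. Hence, with an absolute
constant,
\begin{equation}\label{E:word}
\tilde\Lambda(P_1\cdots P_l)\simeq E_{P_1}\cdots E_{P_l}\zeta
\qquad(1\leq l\leq5).
\end{equation}

Fix a unit vector $x_0\in H$ and put $P_0=P_{x_0}$. For $H_0\ni x_0$
define the real-linear map $V_{H_0}(x)=\tilde\Lambda(xx_0^*)$ on $H_0$.
Let $x\in H_0$ be a unit vector, and let $H_1\subset H_0$ be a plane
containing $x_0$ and $x$. Some unitary of $H_1$ with determinant 1 maps
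$x_0$ to $x$. Such a unitary is a product of two traceless symmetries,
because
\begin{equation}\label{E:two}
\begin{pmatrix}z&0\\0&\bar z\end{pmatrix}=
\begin{pmatrix}0&z\\\bar z&0\end{pmatrix}
\begin{pmatrix}0&1\\1&0\end{pmatrix}\qquad(|z|=1).
\end{equation}
So $x=(I-2P)(I-2P')x_0$ with pure states $P,P'$ on $H_1$. Consider the
unitary $W=(I-2E_P)(I-2E_{P'})$. By \eqref{E:word},
\[
V_{H_0}(x)\simeq W\xi(P_0),\qquad
\xi(P_x)\simeq WE_{P_0}W^*\zeta\simeq W\xi(P_0)W^*.
\]
Thus $V_{H_0}(x)\simeq\xi(P_x)W$, and so
$V_{H_0}(x)V_{H_0}(x)^*\approx\Phi(P_x)$.

It remains to compare different subspaces. Let $\zeta_1$ be the right
side of \eqref{E:plane} for the plane $H_1$. For $R=P,P',P_0$ take $E_R$
from a triple with two members on $H_1$. Then
$E_R\zeta_1\simeq\zeta_1E_R\simeq\xi(R)$ and
$V_{H_0}(x)\simeq WE_{P_0}\zeta_1$. By the replacement principle,
$V_{H_0}(x)\simeq V_{H_0'}(x)$ whenever both subspaces contain $H_1$. If
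$H_0\cap H_0'=\mathbb Cx_0$, we pass through a third subspace which
meets each of them in a plane containing $x_0$. Hence
$V_{H_0}(x)\simeq V_{H_0'}(x)$ for all unit vectors
$x\in H_0\cap H_0'$.

For each real line in $H$ choose one $H_0$ containing it and $x_0$, and
put $V=V_{H_0}$ on that line. Any $x,y,x_0$ lie in a common three
dimensional subspace, so $V$ is almost additive as required.
\end{proof}

The next lemma belongs to the theory of twisted Hilbert spaces. Its idea
is due to Enflo, Lindenstrauss and Pisier \cite{ELP}, and Kalton
\cite{Kal} used such an estimate for approximate isometries of Euclidean
balls. We give a proof because the bound must be independent of the
target.

\begin{lemma}\label{L:elp}
Let $m\geq2$, and let $V$ be a homogeneous map from $\mathbb R^m$ to a
Euclidean space with $\|V(x+y)-V(x)-V(y)\|\leq\|x\|+\|y\|$. Then there
is a linear map $L$ with $\|V(x)-L(x)\|=O(\log m)\|x\|$.
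\end{lemma}

\begin{proof}
The map $V$ is bounded on the unit sphere, so it oscillates by at most 3
on small parts of the sphere. Replacing it there by an odd step
function, we may suppose that $V$ is Borel. This changes only the
constants.

Take vectors $x_1,\dots,x_N$, with $N$ a power of 2, and independent
standard Gaussian variables $g_j$. For a dyadic block $B$ of indices,
with halves $B',B''$, put $G_B=\sum_{j\in B}g_jx_j$. The errors
$V(G_B)-V(G_{B'})-V(G_{B''})$ belonging to blocks of one size are
independent and symmetric. So their sum has mean square
$O(\sum\|x_j\|^2)$. With $G=\sum g_jx_j$, summing over the sizes gives
\[
\mathbb E\Bigl\|V(G)-\sum g_jV(x_j)\Bigr\|^2=O(\log^2N)\sum\|x_j\|^2.
\]
The best mean square approximation of $\sum g_jV(x_j)$ by a function of
$G$ is a linear function $L(G)$, since the two are jointly Gaussian.
Therefore
\begin{equation}\label{E:ls}
\sum\|V(x_j)-L(x_j)\|^2=O(\log^2N)\sum\|x_j\|^2.
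\end{equation}
Adding zero vectors, we get this for every $N\geq2$.

Now fix a finite set of unit vectors containing the standard basis
$(e_i)$. Subtract from $V$ a best uniform linear approximation on this
set, and let $R$ be the remaining error. By optimality, 0 is a convex
combination of tensors $V(x)\otimes x$ with $x$ in the set and
$\|V(x)\|=R$. Sampling from this combination, we find $N=16m$ such
points with $\|\sum V(x_j)\otimes x_j\|_2\leq R\sqrt N$. Apply
\eqref{E:ls} to these points together with the vectors $4e_i$. We get a
linear $L$ and $b=O(\log m)$ such that
\[
\sum\|V(x_j)-L(x_j)\|^2+16\sum\|V(e_i)-L(e_i)\|^2\leq Nb^2.
\]
The second sum shows that $\|L\|_2\leq\sqrt m(R+b)$. Expanding the first
one gives $R^2\leq b^2+\frac12R(R+b)$, so $R\leq2b$. The finite set was
arbitrary, and compactness finishes the proof.
\end{proof}

We can now produce a standard map, at first with a larger target. The
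averaging over a group in the proof is the device of Gowers and Hatami
\cite{GH}.

\begin{lemma}\label{L:T}
There are a finite dimensional space $K'\supset K$ and a standard map
$T:S(H)\to S(K')$ such that $d_b(\Phi(\rho),T(\rho))=O(\eta)$ for all
singular states $\rho$.
\end{lemma}

\begin{proof}
Lemmas~\ref{L:V} and \ref{L:elp} give a real-linear map $L$ with
$d_b(L(x)L(x)^*,\Phi(P_x))=O(\eta)$ for unit vectors $x$. Let $L_1,L_2$
be its linear and conjugate-linear parts. The formula
\[
T_0(P_x)=\tfrac12\bigl(L(x)L(x)^*+L(ix)L(ix)^*\bigr)
=L_1(x)L_1(x)^*+L_2(x)L_2(x)^*
\]
defines a positive linear map $T_0$. By \eqref{E:sub} and
\eqref{E:tree}, we have $d_b(T_0(\rho),\Phi(\rho))=O(\eta)$ for singular
$\rho$.

Let $P\neq0,I$ be a projection on $H$. For any states $\rho$ on $PH$ and
$\sigma$ on $(I-P)H$, Lemma~\ref{L:comm} provides a projection $E$ with
\[
\tr(I-E)T_0(\rho)+\tr ET_0(\sigma)=O(\eta^2).
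\]
By the minimax theorem, one operator $0\leq E\leq I$ does this for all
such pairs. Passing to its spectral projection for $[\frac12,1]$ at most
doubles the bound, so we may take $E$ to be a projection. As
$L(x)=L(Px)+L((I-P)x)$, we obtain
\[
\|(2E-I)L(x)-L((2P-I)x)\|_2=O(\eta)\|x\|.
\]
Every unitary $U$ with determinant 1 is a product of four symmetries.
Indeed, if $z_j$ are the partial products of its eigenvalues, then in an
eigenbasis $U$ is the product of
$\diag(z_1,\bar z_1,z_3,\bar z_3,\dots)$ and
$\diag(1,z_2,\bar z_2,\dots)$, and \eqref{E:two} applies. So there is a
unitary $W_U$ on $K$ with
\begin{equation}\label{E:WU}
\|W_UL(x)-L(Ux)\|_2=O(\eta)\|x\|\qquad(x\in H).
\end{equation}

Identify $H$ with $\mathbb C^n$. Let $\Gamma$ be the finite group of
monomial matrices with determinant 1 whose nonzero entries are fourth
roots of unity. Since $n\geq3$, the coordinate characters of its
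diagonal subgroup and their conjugates are $2n$ distinct characters.
Also, $\Gamma$ permutes the coordinate lines transitively. Hence its
representation on $H$ is irreducible and is not equivalent to its
conjugate.

Let $K'=\ell^2(\Gamma)\otimes K$, with the normalized counting measure.
Embed $K$ in $K'$ by the isometry $v\mapsto(W_Uv)_U$. Define
$M(x):K\to K'$ by $M(x)v=(L(Ux)v)_U$. By \eqref{E:WU} and \eqref{E:sub},
\[
T_1(P_x)=\tfrac12\bigl(M(x)M(x)^*+M(ix)M(ix)^*\bigr)
\]
is within Bures distance $O(\eta)$ of the embedded $T_0(P_x)$. With
$u_{x,j}(U)=(Ux)_j$ we have
\[
M(x)=\sum_j\bigl(u_{x,j}\otimes L_1(e_j)
+\overline{u_{x,j}}\otimes L_2(e_j)\bigr).
\]
By Schur's orthogonality relations,
$x\otimes e_j\mapsto\sqrt n\,u_{x,j}$ is an isometry whose range is
orthogonal to its complex conjugate. So $K'$ contains
$(H\otimes K_1)\oplus(\bar H\otimes K_1)$, where
$K_1=\mathbb C^n\otimes K$, and
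$M(x)=(x\otimes\Theta_1)\oplus(\bar x\otimes\Theta_2)$ with fixed
operators $\Theta_1,\Theta_2:K\to K_1$. It follows that
\[
T_1(P_x)=(P_x\otimes\Theta_1\Theta_1^*)\oplus
(P_{\bar x}\otimes\Theta_2\Theta_2^*).
\]
Diagonalizing the $\Theta_i\Theta_i^*$, we see that $T_1$ has the form
\eqref{E:std}, except that $\sum w_k=1+O(\eta)$. Normalizing the weights
costs $O(\eta)$ in the Bures metric. By \eqref{E:sub}, the comparison
with $T_0$ extends from pure states to all states.
\end{proof}

We are ready to prove the main result.

\begin{proof}[Proof of Theorem~\ref{T:main} for $\eps>0$]
Take $T$ from Lemma~\ref{L:T}, extend it linearly, and regard $\phi$ as
a map into $S(K')$. From now on the symbols $\approx,\prec,\equiv$ refer
to $\eta,\eta^2$ in place of $\delta,\eps$. We first show that
\begin{equation}\label{E:goal}
\mu_\rho(0,t)=tT(\rho)+O(\eta)
\end{equation}
for every thin $\rho$ and $0\leq t\leq1$. For $t\leq\frac12$,
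Lemmas~\ref{L:key} and \ref{L:T} even give
$\mu_\rho(0,t)\approx tT(\rho)$.

Let $t>\frac12$, and use the notation preceding Lemma~\ref{L:key}. Put
\[
Y=tP+\tfrac{1-t}2Q,\qquad Y_0=\tfrac13I+\tfrac1{20}\sx,\qquad
Y_1=Y_0+\tfrac1{20}(Y-Y_0).
\]
Set $\Omega=T(I\otimes\rho_0+\tau)$. For real $2\times2$ matrices $B$
set $J(B)=\sum_kU_k(B\otimes I)U_k^*$. The map $J$ is multiplicative,
its values commute with $\Omega$, and $T(B\otimes\rho_0)=J(B)\Omega$ for
symmetric $B$. Let
\[
X=f(Y_1)-f(Y_0),\qquad X_0=T(\hat Y_1-\hat Y_0).
\]
The matrix $Y-Y_0$ has trace at least $\frac1{12}$. One of its
eigenvalues is at least $\frac16$ and the other is at most
$-\frac1{12}$. Hence $|X_0|\geq\Omega/240$.

For $i=0,1$ the states $\hat Y_i$ and $\widehat{I/3}$ are mixtures of
the same three orthogonal thin states $\nu$, with all weights at most
$\frac12$, and $T(\nu)\leq\Omega$. By \eqref{E:add} and (R3), we have
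$\mu_\nu(a,b)\prec\Omega$ and
$\mu_\nu(a,b)\equiv(b-a)T(\nu)\pmod\Omega$ for $a\leq b\leq\frac12$.
Applying \eqref{E:incr} to both parts of $f(Y_i)-f(I/3)$, we get
$X\equiv X_0\pmod\Omega$.

Let $S$ be the sign of $f(Y)-f(Y_0)$, let $S_0$ be that of $X_0$, and
put $D=S_0-S$. Since $Y_1$ lies on the segment from $Y_0$ to $Y$, we
have $\tr SX\geq\|X\|_1-3\eps$. So $\tr DX\leq3\eps$, and therefore
\[
\tfrac1{480}\|D\|_\Omega^2\leq\tfrac12\tr D^2|X_0|=\tr DX_0
\leq O(\eta\|D\|_\Omega+\eta^2).
\]
This gives $\|S-S_0\|_\Omega=O(\eta)$. Let $E$ be the first projection
which Lemma~\ref{L:disc} provides for $\hat P,\hat Q,\tau$. By
Lemmas~\ref{L:comm} and \ref{L:T} we also have
$\|E-J(P)\|_\Omega=O(\eta)$.

Put $Z=\mu_\rho(0,t)-tT(\rho)$. Then $(I-E)Z=O(\eta)$. By \eqref{E:sum}
and the known case of \eqref{E:goal},
\[
Z=f(Y)-f(Y_0)-20X_0+O(\eta).
\]
Now $S$ commutes with $f(Y)-f(Y_0)$, the symmetry $S_0$ commutes with
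$X_0$, and $DX_0=O(\eta)$ because $|X_0|\leq\Omega$. Hence
$SZ-ZS=O(\eta)$.

Let $\Sigma$ be the sign of $Y-Y_0$. It is the normalized traceless part
of that matrix, so its off-diagonal entry is bounded away from zero.
Thus $P\Sigma Q\Sigma P=\kappa P$ with $\kappa^{-1}=O(1)$. Define
\[
N=\kappa^{-1}ES(I-E)S.
\]
The two properties of $Z$ give $NZ=O(\eta)$. On operators $J(B)\Omega$
with $\|B\|\leq1$, left multiplication by $S$ and by $E$ agrees up to
$O(\eta)$ with left multiplication by $J(\Sigma)$ and by $J(P)$. As
$T(\rho)=J(P)\Omega$, we get $NT(\rho)=T(\rho)+O(\eta)$. Consequently,
\[
Z=(I-N)Z(I-N)^*+O(\eta)=(I-N)\mu_\rho(0,t)(I-N)^*+O(\eta).
\]
So $Z$ is within $O(\eta)$ of a positive operator. Since
$\tr Z=O(\eps)$, we conclude that $Z=O(\eta)$. This proves
\eqref{E:goal}. By \eqref{E:sum}, we now have
$\phi(\rho)=T(\rho)+O(\eta)$ for every state $\rho$.

It remains to move $T$ back to $K$. Let $p$ be the projection onto
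$K'\ominus K$. The operators $\Phi(P_x)$ act on $K$, so Lemma~\ref{L:T}
gives $\tr pT(\rho)=O(\eta^2)$ for pure states, and hence for all
states. Arrange the weights in decreasing order, and let $m\geq1$ be the
integer part of $(\dim K)/n$. The eigenvalues of $T(I/n)$ are $w_k/n$,
each taken $n$ times. Since $\dim K<(m+1)n$, we get
$\sum_{k>m+1}w_k=O(\eta^2)$.

If the weight $w_{m+1}$ occurs, the same inequality provides a unit
vector $y=\sum_{k\leq m+1}U_ky_k$ orthogonal to $K$. For some $k\leq m+1$
we have $\|y_k\|^2\geq1/(m+1)\geq w_{m+1}$. With $x=y_k/\|y_k\|$ we
obtain
\[
w_{m+1}^2\leq w_k\|y_k\|^2\leq\langle T(P_x)y,y\rangle=O(\eta^2).
\]
So we can discard the terms with $k>m$ and renormalize, at the cost of
$O(\eta)$ in the trace-norm.

The remaining ranges span a space $K_0$ with $\dim K_0\leq\dim K$. Write
the restriction $B$ of $I-p$ to $K_0$ as $B=W|B|$, with an isometry
$W:K_0\to K$. As $(I-|B|)^2\leq I-|B|^2$, we have
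$\|Wy-y\|^2\leq2\|py\|^2$ for $y\in K_0$. Hence
$\sum w_k\|WU_kx-U_kx\|^2=O(\eta^2)$ for unit vectors $x$. Replacing
$U_k$ by $WU_k$ changes $T$ by $O(\eta)$ and gives a standard map into
$S(K)$.
\end{proof}

The next proof also covers the case $\eps=0$ of Theorem~\ref{T:main}.

\begin{proof}[Proof of Theorem~\ref{T:exact}]
Restrict $\phi$ to the states on a subspace of finite dimension at least
3, enlarging $K$ if necessary. The restriction is an $\eps$-isometry for
every $\eps>0$. So it is a uniform limit of affine maps, and hence
affine. Finite rank states are dense, so $\phi$ is affine on $S(H)$.

The linear extension of $\phi$ is positive and preserves the trace. It
also preserves the orthogonality of states, since orthogonality means
having distance 2. By \cite[Proposition 2.1 and Theorem 1]{Bus}, for
separable Hilbert spaces every linear map with these three properties
has the form \eqref{E:std}. If $H$ is separable, then the values of
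$\phi$ act on a common separable subspace of $K$, and that result
applies.
\end{proof}

We now give the examples. The second one in the next proof uses the
logarithmic twist of Kalton and Peck \cite{KP}. For earlier
counterexamples to dimension-free stability see \cite{CW,Loo}.

\begin{proof}[Proof of Theorem~\ref{T:low}]
For $0<\theta\leq1$ define
\[
\phi(\rho)=\tfrac12(\rho+\theta\rho^2)\oplus\tfrac12(\rho-\theta\rho^2).
\]
With $X=\rho-\sigma$ and $M=(\rho+\sigma)/2$ we have
\[
X\pm\theta(\rho^2-\sigma^2)=(I\pm\theta M)X(I\pm\theta M)-\theta^2MXM.
\]
Its trace-norm is at most $\tr(I\pm\theta M)^2|X|+\theta^2\|X\|_1$.
Averaging over the two signs, and using the triangle inequality for the
lower bound, we get
\[
\|X\|_1\leq\|\phi(\rho)-\phi(\sigma)\|_1\leq(1+2\theta^2)\|X\|_1.
\]
So $\phi$ is a $4\theta^2$-isometry. For orthogonal pure states $P,Q$,
the distance between $\phi(\frac12(P+Q))$ and
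$\frac12(\phi(P)+\phi(Q))$ is $\theta/2$. Hence $\phi$ is at distance at
least $\theta/4$ from every affine map. This gives the bound
$c\min\{1,\sqrt\eps\}$.

Next let $\phi(\rho)=D_\rho\rho D_\rho^*$, where
$D_\rho=\diag(\rho_{jj}^{i\theta})$ and $0^{i\theta}=1$. Given states
$\rho,\sigma$, put $D=D_{\rho+\sigma}$. Since $s\log^2s\leq1$ on
$(0,1]$, we have
\[
\|(D-D_\rho)\rho^{1/2}\|_2^2\leq\theta^2\sum_j\rho_{jj}
\log^2\frac{\rho_{jj}}{\rho_{jj}+\sigma_{jj}}\leq2\theta^2.
\]
Thus $\|\phi(\rho)-D\rho D^*\|_1\leq3\theta$, and the same holds for
$\sigma$. So $\phi$ is a $6\theta$-isometry.

Suppose that an affine map $T$ is within $\beta$ of $\phi$. Compress it
to $\mathbb C^n$ and extend it linearly. The map $\phi$ commutes with
conjugations by diagonal unitaries, so after averaging we may suppose
that $T$ does too. Then $T(\rho)_{1j}=c_j\rho_{1j}$ for $j\geq2$, with
constants $c_j$. The pure state given by $(e_1+e_j)/\sqrt2$ shows that
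$|c_j-1|\leq2\beta$. For the pure state given by
$e_1/\sqrt2+\sum_{j\geq2}e_j/\sqrt{2(n-1)}$, comparing the first rows
gives
\[
\frac1{4(n-1)}\sum_{j\geq2}|c_j-(n-1)^{i\theta}|^2\leq\beta^2.
\]
Hence $|(n-1)^{i\theta}-1|\leq4\beta$. Taking
$\theta=\min\{\eps/6,1/\log(n-1)\}$ gives
$\beta\geq c\min\{1,\eps\log n\}$. The better of the two examples proves
the theorem.
\end{proof}

Our last proof deals with two-level systems.

\begin{proof}[Proof of Theorem~\ref{T:qubit}]
Let $\lambda(\rho)$ be the smaller eigenvalue of $\rho\in S(\mathbb C^2)$
and define
\[
\phi(\rho)=\tfrac12(\rho+\lambda(\rho)I)\oplus
\tfrac12(\rho-\lambda(\rho)I)\in S(\mathbb C^4).
\]
If $\rho-\sigma$ has eigenvalues $\pm a$ with $a\geq0$, then
$b=\lambda(\rho)-\lambda(\sigma)$ satisfies $|b|\leq a$. Therefore
$\|\rho-\sigma\pm bI\|_1=2a$, and $\phi$ is an isometry. It is not
affine, because $\lambda$ is not.

Now let $\dim K\leq3$, and let $\phi:S(\mathbb C^2)\to S(K)$ be an
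isometry. For each pure state $P$ the states $\phi(P),\phi(I-P)$ are
orthogonal, so one of them is pure. The set of pure states with non-pure
image is open. It follows that $\phi$ has pure values on some nonempty
open subset $\mathcal V$ of the sphere of pure states. For pure states
we have $\|P-P'\|_1^2=4(1-\tr PP')$. So $\phi$ preserves the
Hilbert--Schmidt inner product on $\mathcal V$, and it agrees there with
a linear map $T$. By analyticity, $T(P)$ is pure for every pure $P$.

Fix a pure state $P_0$ and put $\sigma=\phi(P_0)$. The function
$P\mapsto\|T(P)-\sigma\|_1^2$ is real analytic on the sphere. This is
clear if $\sigma$ is pure. Otherwise the norm is twice the unique
positive eigenvalue of $T(P)-\sigma$, which is simple. The function
equals $\|P-P_0\|_1^2$ on $\mathcal V$, and hence everywhere. Taking
$P=P_0$ gives $\phi(P_0)=T(P_0)$.

Finally, let $\rho=tP+(1-t)Q$ with orthogonal pure states $P,Q$. The
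distances from $\phi(\rho)$ to $T(P)$ and $T(Q)$ are $2(1-t)$ and $2t$.
So $\tr\phi(\rho)T(P)\geq t$ and $\tr\phi(\rho)T(Q)\geq1-t$. Thus
$\phi(\rho)$ acts on the range of $T(P)+T(Q)$ and has diagonal
$(t,1-t)$. The same distances force its off-diagonal entry to vanish.
Hence $\phi(\rho)=T(\rho)$, and $\phi$ is affine.
\end{proof}

\end{document}
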